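# Annular chaos without the non-wandering hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passeggi and Pirán proved that a non-wandering annulus homeomorphism has a rotational horseshoe if two discs with different rotation visit each other and stay disjoint and inessential for a few iterates. We prove this for *every* homeomorphism isotopic to the identity, at the cost of one more iterate in four borderline cases. No extra iterate is needed under a local condition, which holds for non-wandering maps, for all exact area-preserving maps, and for discs that are neighbourhoods of fixed points. In particular, the criterion of Passeggi and Tal holds, with its optimal constants, without any conservativity assumption.

## 1. Introduction

Let $f$ be a homeomorphism of $\mathbb A=\mathbb R/\mathbb Z\times\mathbb R$ isotopic to the identity, let $F$ be a lift to $\mathbb R^2$, and put $T(x,y)=(x+1,y)$. Adding the lower end $S$ and the upper end $N$ to $\mathbb A$ gives a sphere $\mathbb S$.

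A *rotational horseshoe* (cf. [PPS]) is a compact set $\Lambda\subset\mathbb A$, invariant under some $f^M$, together with a continuous surjection $\chi:\Lambda\to\{0,1\}^{\mathbb Z}$ and integers $a_0\ne a_1$, such that:

- $\chi$ semiconjugates $f^M$ to the shift, and every periodic sequence has a preimage of the same period;
- $\mathrm{pr}_1(F^{kM}\tilde x-\tilde x)-\sum_{i=0}^{k-1}a_{\chi(x)_i}$ is bounded, uniformly in $x\in\Lambda$ and $k\ge1$.

Its *rotation interval* has endpoints $a_0/M$ and $a_1/M$. Its existence implies positive topological entropy.

Following [PP], closed topological discs $P,Q\subset\mathbb A$ form an *$n$-disjoint pair of discs* ($n$-dpd) if:

- each of $\operatorname{int}P$ and $\operatorname{int}Q$ meets its image;
- $f^i(P)\cap f^j(Q)=\emptyset$ for $1\le i,j\le n$;
- $\bigcup_{i=0}^nf^i(P)$ and $\bigcup_{i=0}^nf^i(Q)$ are inessential.

Fix lifts $\tilde P,\tilde Q$, and choose $F$ so that $F\tilde P$ meets $\tilde P$. Then $F\tilde Q$ meets $T^\rho\tilde Q$ for a unique integer $\rho$, the *rotational difference*. We assume $\rho\ge1$. The discs *visit each other* if the forward orbit of the interior of each meets the interior of the other.

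### Previous results

Suppose that the discs visit each other and that $n\rho\ge3$. A rotational horseshoe was known to exist in the following cases.

- Passeggi and Tal [PT, Theorem A]: $f$ is non-wandering and the discs are neighbourhoods of fixed points. They point out that the bound $n\rho\ge3$ is optimal. See also [CGPT].
- Passeggi and Pirán [PP, Theorems A and B]: $f$ is non-wandering, or $f$ preserves area and the ends are either Birkhoff-related or strongly non-related. (The first condition means that orbits pass in both directions between arbitrary neighbourhoods of the ends. The second means that, for some neighbourhoods, they pass in neither direction.) They also realize all rationals in $(1/n,\rho-1/n)$ as rotation numbers, inside an instability region.
- Capiński, Llavayol and Passeggi [CLP]: $f$ is the area-preserving Poincaré map of a time-reversible forced equation. They deduce this from [PP].

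All these results are conservative. The dissipative criterion [PT, Theorem C] uses different data: fixed points, and a trapping annulus whose two boundary curves visit both discs.

### The new result

Call $x\in\mathbb A$ *transient* if there are disjoint connected open neighbourhoods of $S$ and $N$, one forward invariant and the other backward invariant, which both meet the orbit of $x$. For $U\in\{P,Q\}$ put

$$
b_U=\begin{cases}1/n&\text{if }\operatorname{int}U\cap f(\operatorname{int}U)\text{ contains a non-transient point},\\ 1/(n-1)&\text{otherwise, if }n\ge2,\\ 2&\text{otherwise, if }n=1.\end{cases}
$$

**Theorem.** *Let $f$ be any homeomorphism of $\mathbb A$ isotopic to the identity. Let $P,Q$ be an $n$-dpd with rotational difference $\rho$ whose discs visit each other, and suppose that $J=(b_P,\rho-b_Q)$ is nonempty. Then:*

1. *every rational in $J\cup\{1/n,\rho-1/n\}$ is the rotation number of a periodic point;*
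2. *every open subinterval of $J$ contains the rotation interval of a rotational horseshoe.*

*These orbits and horseshoes can be found in the invariant open annulus $A$ obtained by filling in the orbit of $\operatorname{int}P\cup\operatorname{int}Q$.*

**Corollary.** *Suppose that the discs of an $n$-dpd visit each other and that $n\rho\ge3$. Then $f$ has a rotational horseshoe in each of the following cases.*

*(a) $(n,\rho)\notin\{(1,3),(1,4),(2,2),(3,1)\}$, with no assumption on $f$.*

*(b) For both discs, $\operatorname{int}U\cap f(\operatorname{int}U)$ contains a non-wandering point, for instance a fixed point.*

*(c) $f$ preserves an area and has zero flux, or the ends are Birkhoff-related.*

*In cases (b) and (c), $J=(1/n,\rho-1/n)$.*

Here an area $m$ is a measure that is finite on compact sets and positive on open sets. The flux is $m(fE\setminus E)-m(E\setminus fE)$, where $E$ is any measurable neighbourhood of $S$ missing a neighbourhood of $N$.

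*Proof.* Case (a) is arithmetic. Transient points are wandering, which gives (b). If a transient point exists, the ends are not Birkhoff-related. Moreover, the neighbourhood $V$ of $S$ in the definition is nested with its images, and some $V\triangle f^kV$ has interior. So the flux of any invariant area is nonzero. ∎

Strongly non-related ends force zero flux, since the forward orbits of the two neighbourhoods show that the flux is both $\le0$ and $\ge0$. So (b) and (c) include the hypotheses of the three conservative results above. Case (c) also covers the period map of every periodically forced Hamiltonian system on $\mathbb A$, with no symmetry and no condition on the ends.

We do not decide whether the four exceptions in (a) are necessary. We also make no claim about instability regions outside the setting of [PP].

The proof rests on two topological lemmas. Lemma 4 says that any one-way barrier in $A$ is completely crossed by one of the discs. Lemma 3 restricts the rotation in an invariant annulus crossed by a disc. In the absence of horseshoes, the forcing theory of Le Calvez and Tal provides so many barriers that the two lemmas conflict. The idea of bounding prime-end rotation numbers by crosscuts of the discs comes from [PT, PP], but we use no result of those papers.

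## 2. Two periodic points

By the definition of an $n$-dpd, $f^i(P)\cap Q=\emptyset$ for $|i|<n$, and

$$
T^jF^i\tilde P\cap\tilde P=\emptyset,\qquad T^j(T^{-\rho}F)^i\tilde Q\cap\tilde Q=\emptyset\qquad(|i|\le n,\ j\neq0).\tag{1}
$$

We may turn the annulus upside down. We may also *reverse time*, replacing $F$ by the conjugate of $F^{-1}$ by $(x,y)\mapsto(-x,y)$. Both operations preserve the hypotheses and the rotation numbers.

The orbit $O$ of $\operatorname{int}P\cup\operatorname{int}Q$ is open and connected. It is essential, since otherwise both $F$ and $T^{-\rho}F$ would preserve each of its disjoint lifts. The annulus $A$ is the union of $O$ with the components of $\mathbb S\setminus O$ containing neither end. Hence:

$$
\text{an invariant continuum which contains an end and meets }A\text{ meets }P\cup Q.\tag{2}
$$

Put $\rho_-=1/n$ and $\rho_+=\rho-1/n$, so that $J\subset(\rho_-,\rho_+)$. The next lemma is Franks' closing argument [Fr], also used in [PP].

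**Lemma 1.** *There are fixed points $y_\pm\in A$ of $f^n$ with rotation numbers $\rho_\pm$.*

*Proof.* Let $\omega\in\{\rho_-,\rho_+\}$. Concatenate cyclically, with jumps inside $\operatorname{int}P$ and $\operatorname{int}Q$, orbit segments of four kinds: one-step returns to $P$, one-step returns to $Q$, and shortest visits in the two directions. The returns have displacements $0$ and $\rho$, and $0<\omega<\rho$. So the multiplicities can be chosen to make the mean displacement exactly $\omega$.

Moving the initial points slightly, we may assume that the points $x_i$ of this periodic pseudo-orbit are distinct. Choose a homeomorphism $\varphi$, compactly supported in the two open discs, with $\varphi(f(x_i))=x_{i+1}$.

Let $G$ be the natural lift of $g=\varphi f$. The map $T^{-n\omega}G^n$ has a periodic point in the plane covering $A$. By Brouwer's theorem it has a fixed point there, whose projection we call $y$.

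Suppose that a fixed point of $g^n$ lies in $P$. By (1) and the disjointness condition, the first $n$ iterates under $G$ of its lift in $\tilde P$ stay in $\bigcup_{i=0}^nF^i\tilde P$. (A jump in $Q$ could occur only at the last step, and that step ends in $P$.) So its rotation number is $0$. Likewise, a fixed point of $g^n$ in $Q$ has rotation number $\rho$. Therefore the $g$-orbit of $y$ avoids both discs, and it is an $f$-orbit. ∎

## 3. A disc crossing an invariant annulus

A *lower set* is a continuum $K\subset\mathbb S$ with connected complement such that $S\in K$, $N\notin K$ and $K\ne\{S\}$. *Upper sets* are defined symmetrically. For such sets and for essential annuli, a tilde denotes the full preimage in $\mathbb R^2$.

Let $K$ be a lower set and $\Omega=\mathbb A\setminus K$. Adding the circle of prime ends to $\Omega$ and passing to the universal cover gives a closed half-plane $\tilde\Omega\cup\mathbb R$, on whose boundary $T$ acts by $e\mapsto e+1$. We use the following standard facts [Po, Chapter 2].

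- A path in $\tilde\Omega$ landing at a point of $\tilde K$ converges to a prime end, which is called accessible.
- Two such paths with the same prime end have the same landing point, and are joined near it by arbitrarily short arcs in $\tilde\Omega$.

The *pieces* of a compact path meeting $\tilde K$ are its maximal subpaths in $\tilde\Omega$. Each piece extends to a compact path in $\tilde\Omega\cup\mathbb R$ with one or two endpoints on $\mathbb R$, its *feet*. Its *base* is the interval spanned by its feet. Its *bay* is its union with its bounded complementary components.

We say that $c'$ *covers* $c$ if the bay of $c$ lies in that of $c'$, and the base of $c$ lies in the interior of that of $c'$. For pieces of two disjoint paths, either the bays are disjoint or one piece covers the other.

**Lemma 2.** *Let $\Delta$ be a path in $\mathbb R^2$ joining the landing points of accessible prime ends $e,e'\in\mathbb R$, with $\Delta\cap T\Delta=\emptyset$. If neither $e$ nor $e'$ lies in the base of a piece of $T^{\pm1}\Delta$, then $|e-e'|<1$.*

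*Proof.* Assume $e\ne e'$. Join them by an arc $\eta$ in $\tilde\Omega$ that lands at both ends, and count intersections modulo 2.

The arc $\eta$ meets only finitely many pieces of $T^{\pm1}\Delta$, and its intersection number with each of them is zero. So $\eta\cdot T\Delta=T\eta\cdot\Delta=\Delta\cdot T\Delta=0$. The loop $\eta\cup\Delta$ has intersection number zero with its translate, and hence $\eta\cdot T\eta=0$.

This excludes $|e-e'|>1$. Equality is excluded by $\Delta\cap T\Delta=\emptyset$. ∎

**Lemma 3.** *Let $K,K'$ be disjoint $f$-invariant lower and upper sets, both meeting $P$, and let $B$ be the annulus between them. Let $\operatorname{Rot}(B)$ consist of the two prime-end rotation numbers of $B$ and the rotation numbers of its periodic points. If $\operatorname{Rot}(B)$ is not a single point, then it lies in $[-b,b]$, where one may take:*

*(a) $b=1/n$, if $P\cap f(P)$ meets $K\cup K'$;*

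*(b) $b=1/(n-1)$, if $n\ge2$;*

*(c) $b=2$, if $n=1$.*

*The same holds for $Q$, with the interval $[\rho-b,\rho+b]$.*

*Proof.* A *crossing arc* is an arc from $\tilde K$ to $\tilde K'$ with interior in $\tilde B$. It joins the two boundary lines of the strip covering the prime-end compactification of $B$. Disjoint crossing arcs are therefore ordered as their feet on $K$. So if $L$ is a crossing arc with foot $e$, if $G=T^{-j}F^k$, and if $m\ge1$ is an integer, then

$$
GL\cap T^{\pm m}L=\emptyset\ \text{ and }\ |Ge-e|<m\quad\Longrightarrow\quad |k\sigma-j|\le m\ \text{ for all }\sigma\in\operatorname{Rot}(B).\tag{3}
$$

Call a piece *tall* if it meets $\tilde K'$. A compact path has finitely many tall pieces, and a tall piece contains a crossing arc from each of its feet. A piece covering a tall piece is tall, because a piece that is not tall lies below the lift of some essential curve in $B$.

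Let $\delta$ be a path meeting $\tilde K$ with $\delta\cap T\delta=\emptyset$. We first show:

$$
\text{no tall piece }c\text{ of }\delta\text{ is covered by }Gc\text{ with }G=T^{-j}F^k.\tag{4}
$$

Suppose otherwise. Clearly $k\neq0$. Let $L\subset c$ be a crossing arc. Every $G^{-i}L$ with $i\ge0$ lies in the bay of $c$, which is disjoint from its translates by $T^{\pm1}$. By (3), $|i(k\sigma-j)|\le1$ for all $i\ge0$. So $\operatorname{Rot}(B)=\{j/k\}$, contrary to the hypothesis.

**(a)** After turning the annulus over if necessary, there is a path $\delta\subset\tilde P$ from a point $y\in\tilde K$ to $Fy$ which meets $\tilde K'$. Of the inclusion $\delta\subset\tilde P$ we use only that

$$
T^jF^i\delta\cap\delta=\emptyset\qquad(|i|\le n,\ j\ne0).\tag{5}
$$

Some tall piece $c$ of $\delta$ is covered by no piece of the paths $T^jF^i\delta$ in (5). Otherwise the finitely many tall pieces would contain a cycle of coverings, contradicting (4).

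Let $e$ be a foot of $c$. Neither $e$ nor $F^ne$ lies in the base of a piece of $T^{\pm1}F^i\delta$ for $0\le i\le n$. Since $y\in\tilde K$, each piece of the concatenation $\delta\cdot F\delta\cdots F^n\delta$ is a piece of a single $F^i\delta$. Lemma 2, applied to a subpath of this concatenation, gives $|F^ne-e|<1$. Now apply (3) to a crossing arc in $c$.

**(b)** Take a path $\delta_0\subset\tilde P$ from some point to its $F$-image, meeting both $\tilde K$ and $\tilde K'$. Choose $y\in\delta_0\cap\tilde K$. The subpath $\delta$ of $\delta_0\cdot F\delta_0$ from $y$ to $Fy$ meets $\tilde K'$ and satisfies (5) with $n-1$ in place of $n$. The proof of (a) applies to it.

**(c)** Let $\delta=\delta_0$ be as in (b), and put $\Delta=\delta\cdot F\delta$. Call a piece of $\Delta$ *outer* if no piece of any $T^j\Delta$ with $j\ne0$ covers it. Call a piece of $\delta$ or $F\delta$ outer if it is part of an outer piece of $\Delta$. By finiteness, each tall piece of $\Delta$ is outer or is covered by a translate of a tall outer piece.

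Suppose that $F\delta$ has no outer piece. Then, for every tall piece $c$ of $\delta$, the piece $Fc$ is covered by a translate of a tall piece of $\delta$. This again gives a cycle contradicting (4). Likewise $\delta$ has an outer piece.

So there are pieces $c,c'$ of $\delta$ such that $c$ and $Fc'$ are outer, and one of them can be chosen tall. Let $e,e'$ be feet of $c,c'$. Lemma 2, applied to subpaths of $\Delta$ and of $\delta$, gives $|Fe'-e|<1$ and $|e'-e|<1$. Hence $|Fe-e|<2$ and $|Fe'-e'|<2$. Apply (3) with $m=2$ to a crossing arc in the tall piece. ∎

## 4. Barriers

A *barrier* is a pair of disjoint open discs $V\ni S$ and $V'\ni N$ with $\partial V=\partial V'$, one forward invariant and the other backward invariant. It determines two invariant continua with connected complements,

$$
K=\mathbb S\setminus\bigcup_{k\in\mathbb Z}f^kV',\qquad K'=\mathbb S\setminus\bigcup_{k\in\mathbb Z}f^kV .
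$$

These may intersect. The periodic points of $V$ lie in $K$, and those of $V'$ lie in $K'$. Every point outside $K\cup K'$ is transient.

We construct barriers as follows. Let $C$ be a connected, open, forward invariant set which contains an essential loop and satisfies $N\notin\overline C$. Let $V'$ be the component of $\mathbb S\setminus\overline C$ containing $N$, and let $V$ be the component of $\mathbb S\setminus\overline{V'}$ containing $C$. Then $(V,V')$ is a barrier, which we say is *generated* by $C$.

**Lemma 4.** *If the sets $K,K'$ of a barrier both meet $A$, then one of $P,Q$ meets both of them.*

*Proof.* Suppose not. By (2) and the symmetries, we may assume that $P$ meets only $K$, that $Q$ meets only $K'$, and that $fV\subset V$. Put $\mathcal P=\bigcup_{i\ge0}f^iP$.

*Claim. A path in $Q$ which starts in $K'$ and meets $\mathcal P$ has a first point $z$ in $\mathcal P$. This point lies in some $f^mP$ with $m\ge n$. There is a path $r$ from $N$ to $z$ which avoids $K$ and meets $\mathcal P$ only at its endpoint.*

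By compactness, $P\subset f^{-k}V$ for some $k$, and so $\mathcal P\subset f^{-k}V$. A compact set missing $K$ lies in some $f^jV'$, so it meets only finitely many $f^iP$ with $i\ge0$. Thus $z$ exists, and $m\ge n$ by the disjointness condition. Before reaching $z$, the path meets $\partial f^{-k}V=\partial f^{-k}V'$. From that point one can reach $N$ through a small disc and then through $f^{-k}V'$. This proves the claim.

Since $P$ visits $Q$, we can apply the symmetric claim, for $f^{-1}$, to a path in $P$ starting in $K$. Take the forward image of its conclusion that lies in $Q$. We obtain a point $z_0\in Q\cap\mathcal P$, and a path from $S$ to $z_0$ which avoids $K'$ and meets $\bigcup_{|i|\le n}f^iQ$ only at its endpoint.

Take a path in $Q$ from $K'$ to $z_0$ which meets $K'$ only at its start. Apply the claim to it, obtaining $z$, $m$ and $r$. Put $P^*=f^mP$, and define:

- $\beta$, the part of this path from $z$ back to $K'$;
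- $r'$, the path from $S$ to $z_0$, continued along the remaining part to $z$;
- $\alpha$, a path in $P^*$ from $z$ to $K$.

Then $r\cup\beta$ misses $K$, and $r'\cup\alpha$ misses $K'$. Lift these paths, $P^*$ and $Q$ through one lift $\tilde z$ of $z$. By construction and (1), for $|i|\le n$ and $j\ne0$,

$$
(\tilde r\cup\tilde\alpha\cup\tilde\beta)\cap T^jF^i\tilde P^*=\emptyset,\qquad(\tilde r'\cup\tilde\beta)\cap T^j(T^{-\rho}F)^i\tilde Q=\emptyset.\tag{6}
$$

Since $n\rho\neq1$, it follows that $L=\tilde\alpha\cup\tilde\beta$ is disjoint from $T^{-1}F^nL$. We show that these two paths must nevertheless cross.

Choose $k$ so that $E'=r\cup\beta\cup f^n(r\cup\beta)$ lies in $f^kV'$ and $E=r'\cup\alpha\cup f^n(r'\cup\alpha)$ lies in $f^{-k}V$. Both $\alpha$ and $f^n\alpha$ meet $\partial f^kV$, and both $\beta$ and $f^n\beta$ meet $\partial f^{-k}V'$. Enlarge the disjoint connected open sets $f^kV$ and $f^{-k}V'$ by small discs around such points. Inside the enlarged sets, choose disjoint closed Jordan discs $D$ and $D'$ around $S$ and $N$ such that:

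- $D$ meets $\alpha$ and $f^n\alpha$, and misses $E'$;
- $D'$ meets $\beta$ and $f^n\beta$, and misses $E$.

Follow $L$ from $\tilde z$ in both directions to its first points $e_0\in\partial\tilde D$ and $e_0'\in\partial\tilde D'$. Do the same for $F^nL$, starting from $F^n\tilde z$, to obtain $e_1$ and $e_1'$.

The points $e_0,e_1$ are joined by a path $\Delta$ in $\bigcup_{i=0}^nF^i\tilde P^*$. By (6), each of them is reached from the upper end, outside $\tilde D$, by a path avoiding $T^{\pm1}\Delta$. So Lemma 2, applied to the lower set $D$, gives $|e_1-e_0|<1$. In the same way, $|e_1'-n\rho-e_0'|<1$.

Thus $e_1-1<e_0$ and $e_1'-1>e_0'$. Hence $T^{-1}F^nL$ crosses $L$ in the strip between $\tilde D$ and $\tilde D'$, a contradiction. ∎

## 5. Transverse trajectories

Fix a rational $\omega=p/q$, written so that $n$ divides $q$. Put $h=f^q$ and $H=T^{-p}F^q$.

By [BCL] and [LC], there is an identity isotopy $I$ of $h$ lifting to $H$, and an oriented foliation of $\Sigma=\mathbb A\setminus\operatorname{Fix}(I)$, with the following property. Every $I$-trajectory in $\Sigma$ is homotopic in $\Sigma$, with fixed endpoints, to a positively transverse path. From now on "trajectory" means this transverse path. Since $I$ lifts to $H$, the points of $\operatorname{Fix}(I)$ have rotation number $\omega$.

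In the universal cover $\hat\Sigma$ of a component of $\Sigma$, each leaf is a proper line. The natural lift $\hat h$ commutes with the deck transformations, and it maps the closed half-plane in front of each leaf into its interior. A deck transformation $u$ has a *winding number* $\ell(u)\in\mathbb Z$ around $\mathbb A$.

Transverse paths are *equivalent* if they have lifts meeting the same leaves. A path is *admissible* if it is equivalent to the trajectory of a finite orbit segment.

Consider two compact transverse paths in $\hat\Sigma$ through a common leaf, and the four closed half-planes behind their first leaves and in front of their last leaves. The paths *intersect transversally* if these half-planes are disjoint, and the two belonging to one path separate at infinity the two belonging to the other. For infinite paths, one asks this of some subpaths.

We use three results of Le Calvez and Tal.

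- **(F1)** [LT1, Proposition 20]. If two admissible paths intersect transversally, then the two paths obtained by switching from one to the other at the intersection are admissible.
- **(F2)** [LT1, Proposition 2]. For a singular foliation of the sphere, a periodic transverse path whose lifts have no transverse intersection is equivalent to a simple transverse loop, repeated infinitely often.
- **(F3)** [LT1, Lemma 17]. The trajectory of an orbit segment of $z$ is equivalent to a subpath of the corresponding trajectory, one step longer at each end, of every nearby point. Consequently, if $z$ is recurrent for both $h$ and $h^{-1}$, every compact subpath of its trajectory occurs in both the forward and the backward trajectory of all points close enough to $z$.

The next lemma is the construction of [LT2, Section 3]. We include a proof because we need its rotational content.

**Lemma 5.** *Suppose that $\gamma\subset\hat\Sigma$ is admissible, and that $\gamma$ and $u\gamma$ intersect transversally at $\gamma(t)=u\gamma(s)$, where $s<t$ and $\ell(u)\ne0$. Then every neighbourhood of $\omega$ contains the rotation interval of a rotational horseshoe.*

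*Proof.* Let $X$ be the closed half-plane behind the first leaf of $\gamma$, and $Y$ the one in front of its last leaf. Put $X_i=u^iX$ and $Y_i=u^iY$. Since $X_0\cap X_1=\emptyset$, Brouwer's lemma for $u$ shows that the $X_i$ are pairwise disjoint. The same holds for the $Y_i$. A flow box meets at most one $X_i$ and one $Y_i$, so both families are locally finite.

The transverse line $\xi=\bigcup_iu^i\gamma([s,t])$ misses $X$. Otherwise $X$ would contain half of $\xi$ and would meet $uX$. Likewise $\xi$ misses $Y$. If $X_i$ met $Y_j$, one would therefore contain the other. This is impossible, because there are transverse paths from $X_i$ to $\xi$ and from $\xi$ to $Y_j$.

Thus $X$ and $Y$ project to disjoint, properly embedded half-planes in the annulus $\hat\Sigma/u$. They tend to the same end. Otherwise we could join $X$ to $Y$ by an arc so that the union is disjoint from its $u$-image, contradicting the transverse intersection.

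Hence the $X_i$ and the $Y_i$ alternate along one side of $\xi$. Let $Y_j$ be the one between $X_0$ and $X_1$. The set $\Pi=\hat\Sigma\setminus\bigcup_i\operatorname{int}X_i$ is forward invariant.

By (F1), $\hat h^{-k}Y_0$ meets $X_{-1}$ and $X_1$ for all large $k$. It contains neither of them, so its boundary line $\zeta$ meets both. This line misses all the $Y_i$ and its own translates. So a subarc of $\zeta$ with interior in $\operatorname{int}\Pi$ can join two different sets $X_i$ only if they are consecutive.

We obtain disjoint arcs $\delta_0\subset\zeta$ and $\delta_1\subset u\zeta$ crossing $\Pi$ from $X_0$ to $X_1$. Together with arcs of $\partial X_0$ and $\partial X_1$, they bound a compact rectangle $R$. This rectangle separates $Y_j$ from all the other $Y_i$ in $\Pi$.

Now $\hat h^k\delta_0\subset Y_0$ and $\hat h^k\delta_1\subset Y_1$. So, for $\epsilon=0,1$, the map $g_\epsilon=u^{j-\epsilon}\hat h^k$ sends $R$ into $\Pi$, and sends $\delta_0$ and $\delta_1$ to opposite sides of $R$.

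Choose a continuous map $\theta:\Pi\to\mathbb R\times[-1,1]$ which sends $R$ homeomorphically onto $[-1,1]^2$, and the two components of $\Pi\setminus R$ into $\{x<-1\}$ and $\{x>1\}$. For a periodic sequence $(\epsilon_i)$, the Poincaré–Miranda theorem gives a solution of the cyclic system $\theta(x_{i+1})=\theta(g_{\epsilon_i}x_i)$ with $x_i\in R$. This is a periodic orbit in $R$ with itinerary $(\epsilon_i)$. By compactness, every itinerary occurs.

Let $d$ be an integer greater than twice the diameter of the projection of $R$ to $\mathbb R^2$. Let $\Lambda\subset\mathbb A$ be the projection of the set of points whose itinerary is constant on each block $[id,(i+1)d)$. The displacement under $F^{qkd}$ determines the symbol of a block, and does so continuously. So $\Lambda$ is a rotational horseshoe. Its rotation interval has endpoints $\omega+(\epsilon-j)\ell(u)/(qk)$, which tend to $\omega$ as $k\to\infty$. ∎

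Call $\omega$ *quiet* if some neighbourhood of $\omega$ contains no rotation interval of a rotational horseshoe. Call $\omega$ *missing* if it is not the rotation number of a periodic point.

A simple transverse loop $\Gamma$ meets each leaf at most once. The union $\mathcal U$ of the leaves it meets is its *band*. This is an open annulus, foliated as $\Gamma\times\mathbb R$, so we can count the turns made by a transverse path in $\mathcal U$. We also use the following observation.

**(O)** Two disjoint essential simple transverse loops with opposite winding numbers bound an annulus which leaves only enter, or only exit. So no leaf meets both loops.

**Lemma 6.** *Let $\omega$ be quiet or missing, and let $y$ be a periodic point with $\operatorname{rot}(y)\neq\omega$.*

*(a) The trajectory of $y$ is equivalent to a repeated simple transverse loop $\Gamma_y$, whose winding number is the sign of $\operatorname{rot}(y)-\omega$.*

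*(b) Suppose that $\omega$ is quiet. Let $Z$ be one of the two components of $\mathbb S\setminus\mathcal U_y$, where $\mathcal U_y$ is the band of $\Gamma_y$. Say that a path is* deep *if it makes three turns in $\mathcal U_y$ or meets the other component. Then there cannot exist both an admissible path that has a deep subpath and later meets $Z$, and an admissible path that meets $Z$ and later has a deep subpath.*

*(c) If $y'$ is periodic and $\omega$ lies strictly between $\operatorname{rot}(y)$ and $\operatorname{rot}(y')$, then $\mathcal U_y\cap\mathcal U_{y'}=\emptyset$.*

*Proof.* Suppose first that $\omega$ is missing, so that $\hat\Sigma=\mathbb R^2$. The lifts of the trajectory of $y$ are invariant under a common power of $T$. If two of them share a leaf, they therefore share all their leaves. So (F2) gives (a). In (c), a common leaf $\phi$ would have $T\phi$ both in front of it and behind it.

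Now let $\omega$ be quiet.

**(a)** A lifted trajectory satisfies $\gamma(t+1)=w\gamma(t)$ for a deck transformation $w$ with $\ell(w)\neq0$. A transverse intersection at $\gamma(t)=u\gamma(s)$ is also one at $\gamma(t)=uw^k\gamma(s-k)$. For large $k$, this contradicts Lemma 5. So (F2) applies. The trajectory is homotopic in the band to a positive multiple of $\Gamma_y$, which gives the sign.

**(b)** Suppose that both paths exist. Consider the last passage of the first path through $\mathcal U_y$ before its first visit to $Z$ after the deep subpath. Either this passage makes three turns, or it crosses the band with fewer turns. In the second case it intersects the trajectory of $y$ transversally, and we apply (F1). In both cases we obtain an admissible path with a subpath $\gamma$ which makes three turns in $\mathcal U_y$ and ends on $Z$. Symmetrically, some admissible path has a subpath $\gamma'$ which starts on $Z$ and then makes three turns in $\mathcal U_y$.

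On a lift of the band, take coordinates $(t,s)$ in which the leaves are vertical, the deck transformation is $u(t,s)=(t+1,s)$, and $s\to-\infty$ towards $Z$. Then $\gamma$ lifts to a graph over some interval $[t_0,t^+)$, and $\gamma'$ lifts to a graph over some interval $(t^-,t_1]$. These graphs tend to $-\infty$ at $t^+$ and $t^-$ respectively.

If $t^+=\infty$, the intermediate value theorem shows that $\gamma$ meets $u^k\gamma'$ for all large $k$. This is impossible, since both paths are compact in $\hat\Sigma$. So $t^+$ is finite, and likewise $t^-$ is finite.

Translate $\gamma'$ so that $1<t^+-t^-\le2$. Then $\gamma'$ and $\gamma$ intersect transversally. By (F1), some admissible path enters the band from $Z$ at $t^-$ and exits to $Z$ at $t^+$. Since $t^-+1<t^+$, this path intersects its $u$-image transversally as in Lemma 5, a contradiction.

**(c)** By (b), $\Gamma_{y'}$ cannot meet both components of $\mathbb S\setminus\mathcal U_y$. Push $\Gamma_y$ along the leaves towards a component that $\Gamma_{y'}$ misses, until the two loops are disjoint. Then apply (O). ∎

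## 6. Periodic orbits

Identify $\mathbb S\setminus\{N\}$ with $\mathbb C$ by $(x,y)\mapsto e^{y+2\pi ix}$, so that $S=0$. Let $(f_t)$ be an identity isotopy of $f$ lifting to $F$, extended to all $t\ge0$ by iteration.

For distinct periodic points $z,w\in\mathbb C$, let $\operatorname{lk}(z,w)$ be the mean number of turns of $f_tz-f_tw$ per unit time. Thus $\operatorname{lk}(z,S)=\operatorname{rot}(z)$. The corresponding number for $h$ and the isotopy $I$ is $q(\operatorname{lk}(z,w)-\omega)$. We put $\operatorname{lk}(z,N)=0$.

The difference $\operatorname{lk}(\cdot,w)-\operatorname{lk}(\cdot,w')$ is a rotation number in the annulus $\mathbb S\setminus\{w,w'\}$. Hence:

**(L)** It is constant on the periodic points of any periodic continuum whose complement is connected and contains $w$ and $w'$.

Put $\Psi=\operatorname{lk}(\cdot,y_+)-\operatorname{lk}(\cdot,y_-)$. Then $\Psi(N)=0$ and $\Psi(S)=\rho_+-\rho_-$.

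**Proposition 7.** *If $\omega\in J$ is quiet or missing, there is a periodic point $c\in A$ with $\operatorname{rot}(c)=\omega$ and $\Psi(c)\in\{\omega-\rho_-,\ \rho_+-\omega\}$.*

In particular, no rational in $J$ is missing. With Lemma 1, this proves part 1 of the Theorem.

*Proof.* By Lemma 6, there are disjoint simple transverse loops through $y_-$ and $y_+$ with opposite winding numbers. Let $\mathcal N$ be the closed annulus between them. Write $y_{\rm in}$ for the point on the lower loop and $y_{\rm out}$ for the other point. It suffices to find a periodic point $c$ with

$$
\operatorname{rot}(c)=\operatorname{lk}(c,y_{\rm in})=\omega,\qquad\operatorname{lk}(c,y_{\rm out})=\operatorname{rot}(y_{\rm out}).\tag{7}
$$

Indeed, (7) gives the stated value of $\Psi(c)$. That value differs from $\Psi(S)$ and $\Psi(N)$, so $c\in A$ by (L).

A point of $\operatorname{Fix}(I)$ in $\mathcal N$ satisfies (7). So assume that $\mathcal N\subset\Sigma$. As in Le Calvez's proof of the Poincaré–Birkhoff theorem [LC], closed leaves now appear. We cannot exclude them by recurrence, and we use Lemmas 3 and 4 instead.

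**Step 1: a wandering annulus.** We use (O) and the Poincaré–Bendixson theory of foliated annuli [HH]. The closed leaves in $\mathcal N$ are essential, and their union is a nonempty compact set. Call the components of its complement in $\mathcal N$ *gaps*. Every leaf of a gap spirals onto each closed leaf bounding the gap.

Each gap contains closed transversals near these bounding leaves. By (O), they have a common winding number, the *sign* of the gap. Again by (O), the two gaps containing $y_-$ and $y_+$ have opposite signs.

A transverse path crosses a closed leaf at most once. So a closed leaf is disjoint from its $h$-image, and its points are wandering. Consequently only finitely many gaps contain recurrent points. Among these, choose two consecutive gaps of opposite signs. Let $\lambda$ be the top boundary of the lower one, and let $\lambda'$ be the bottom boundary of the upper one.

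No half-orbit stays in the closed region between $\lambda$ and $\lambda'$, because that region contains no recurrent point. So $h$ moves both curves in the same direction. After reversing time, we may assume that it moves them down.

Let $D$ be the closed disc below $\lambda$, let $D'$ be the closed disc above $\lambda'$, and put

$$
K=\bigcap_{k\ge0}h^kD\ni y_{\rm in},\qquad K'=\bigcap_{k\ge0}h^{-k}D'\ni y_{\rm out}.
$$

These are disjoint $h$-invariant lower and upper sets. Every orbit in the annulus $B$ between them goes from $K'$ to $K$. Let $\sigma$ and $\sigma'$ be the prime-end rotation numbers of $H$ at the bottom and at the top of $B$.

**Step 2: $\sigma\sigma'\le0$.** The annulus $B$ lies in $\Sigma$. Its lifts to $\hat\Sigma$ have distinct stabilizers, so $\hat h$ preserves each of them. Thus $\tilde B$ embeds in $\hat\Sigma$ with $\hat h$ acting as $H$.

The leaf through a recurrent point of the lower gap meets $K$ and spirals onto $\lambda$. Let $r\subset\tilde B$ be a lift of the part of this leaf between $\lambda$ and its last point in $K$. Then $r$ lands at a prime end $e$, and $Hr\cap r=\emptyset$.

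The other end of $r$ tends horizontally to $\epsilon\infty$, where $\epsilon=\pm1$. Transverse paths cross $\lambda$ downwards, so near $\tilde\lambda$ they meet $r$ and then $T^\epsilon r$. Thus $\epsilon$ is the sign of the gap.

The curve $Hr$ also tends to $\epsilon\infty$. It stays below $H\tilde\lambda$, whereas the end of $r$ lies above $H\tilde\lambda$. Since the two curves are disjoint, $\epsilon(He-e)\ge0$. Hence $\epsilon\sigma\ge0$.

The same argument, upside down and with time reversed, applies to the upper gap and gives $-\epsilon\sigma'\ge0$.

**Step 3: $\sigma=\sigma'=0$.** By Step 2, it suffices to exclude $\sigma\ne\sigma'$. Suppose that $\sigma\ne\sigma'$.

Then $f(\lambda)$ cannot meet both $K$ and $K'$. If it did, it would contain an arc crossing $B$ and disjoint from all its $h$-iterates, which forces $\sigma=\sigma'$.

If $f(\lambda)$ misses $K$, then the $h$-invariant continuum $f^{-1}K$ lies below $\lambda$, so $f^{-1}K\subset K$. Since $f^qK=K$, equality holds. Likewise $fK'=K'$ if $f(\lambda)$ misses $K'$. Each of $K,K'$ is the complement of the basin of the other, so in either case both are $f$-invariant.

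The barrier generated by $\bigcup_{i=0}^{q-1}f^i(\operatorname{int}D)$ has exactly $K$ and $K'$ as its associated sets. By Lemma 4, one of the discs meets both. All points of $B$ are transient, so Lemma 3 places $\operatorname{Rot}(B)$ in $[-b_P,b_P]$ or in $[\rho-b_Q,\rho+b_Q]$.

But $\operatorname{Rot}(B)$ contains $\omega+\sigma/q$ and $\omega+\sigma'/q$, and $\omega\in J$ lies between these two numbers. This is a contradiction.

**Step 4: a fixed point in $K$.** Let $\Omega=\mathbb A\setminus K$. We claim that there is an $H$-fixed prime end such that every small crosscut around it meets its $H$-image in $\tilde\Omega\cup\mathbb R$.

This is clear if all prime ends are fixed. So take a prime end $e$ with, say, $He>e$, and suppose that the claim fails. A small crosscut around a fixed prime end which misses its image has a bay nested with its image. Backward orbits in $B$ leave this bay, so its base is mapped into its own interior.

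Cover the fixed prime ends in $(e,e+1)$ by the interiors of finitely many such bases, all contained in $(e,e+1)$. Their largest right endpoint $a$ satisfies $Ha<a$, while $H(e+1)>e+1$. So there is an uncovered fixed prime end in $(a,e+1)$. This contradiction proves the claim.

Every prime end has a chain of crosscuts whose spherical diameters tend to zero. So there are paths in $\tilde\Omega$, each joining a point to its $H$-image, whose projections converge to a single point $c\in K$. (If a crosscut and its image share only an endpoint, join them by a short arc near that endpoint.)

Let $w\in\{S,y_{\rm in}\}$. Then $\Omega$ is essential in $\mathbb C\setminus\{w\}$, so $H|_{\tilde\Omega}$ extends to a lift of $h$ to the universal cover of $\mathbb C\setminus\{w\}$. Comparing near $N$, we see that the rotation numbers of this lift are $q(\operatorname{lk}(\cdot,w)-\omega)$. If $c\neq w$, our paths show that this lift fixes the lifts of $c$, and so $\operatorname{lk}(c,w)=\omega$.

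Since $\operatorname{lk}(S,y_{\rm in})\ne\omega$, the point $c$ is neither $S$ nor $y_{\rm in}$. This gives the first two equalities in (7). The last one is (L), applied to $K$, $y_{\rm out}$ and $N$. ∎

## 7. Rotational horseshoes

Suppose that a nonempty open interval $J'\subset J$ contains no rotation interval of a rotational horseshoe. Then all rationals in $J'$ are quiet.

**Lemma 8.** *For every $\tau\in J'$ there is a point $z_\tau\in\mathbb A$, recurrent for $f$ and $f^{-1}$, which is a limit of periodic points of $A$ with distinct rotation numbers tending to $\tau$.*

*Proof.* Take distinct rationals $\omega_k\to\tau$. Let $O_k$ be the $f^n$-orbit of the point given by Proposition 7 for $\omega_k$.

Apply Lemma 6 with a rational $\omega\in J'$ less than $\tau$. For large $k$, the trajectory of each point of $O_k$ misses the band of $y_-$. So $O_k$ avoids a fixed neighbourhood of $y_-$, and each $h$-orbit in $O_k$ lies on one side of $\Gamma_{y_-}$. If $O_k$ passes close to an end, then so does each of its $h$-orbits. Hence $O_k$ cannot pass arbitrarily close to both ends. Using a rational greater than $\tau$, we see that $O_k$ also avoids a fixed neighbourhood of $y_+$.

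Let $\mu$ be a limit on $\mathbb S$ of the uniform probability measures on the $O_k$. It is $f^n$-invariant. Its support misses $y_\pm$ and contains at most one end.

The value of $\Psi$ on $O_k$ is the average over $O_k$ of the function

$$
\psi(z)=\frac1{2\pi n}\Big[\arg\frac{f_tz-f_ty_+}{f_tz-f_ty_-}\Big]_{t=0}^{t=n},
$$

which is continuous on $\mathbb S\setminus\{y_\pm\}$. So $\int\psi\,d\mu\in\{\tau-\rho_-,\rho_+-\tau\}$. This differs from $\psi(N)=0$ and from $\psi(S)=\rho_+-\rho_-$. Therefore $\mu(\mathbb A)>0$, and the Poincaré recurrence theorem gives $z_\tau$ in the support of $\mu$. ∎

Write $O^+(W)$ and $O^-(W)$ for the forward and backward $f$-orbits of a set $W$. The next lemma is a rotational version, for our points, of [LT2, Theorem B].

**Lemma 9.** *If $\tau\ne\tau'$, then $z=z_\tau$ and $z'=z_{\tau'}$ have neighbourhoods $W$ and $W'$ such that $O^+(W)\cap W'=\emptyset$ or $O^+(W')\cap W=\emptyset$.*

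*Proof.* Choose a rational $\omega$ strictly between $\tau$ and $\tau'$. If $z$ or $z'$ is periodic, choose $\omega$ different from its rotation number. Then the $f$-orbits of $z$ and $z'$ lie in $\Sigma$, and their points are recurrent for $h^{\pm1}$.

Write $v\leadsto v'$ if the forward $h$-orbit of every neighbourhood of $v$ meets every neighbourhood of $v'$. If the lemma fails, then $z\leadsto f^{-i}z'$ and $z'\leadsto f^{-j}z$ for some $i,j\ge0$. This relation is $f$-equivariant, and $v\leadsto h^{-k}z$ with $k\ge0$ implies $v\leadsto z$. So there is a cycle

$$
z=v_0\leadsto v_1\leadsto\dots\leadsto v_m=z,\qquad v_1=f^{-i}z',
$$

made of points of the two orbits.

Take a subpath of the trajectory of $z$ which crosses the leaf of $z$ four times. By (F3), it occurs in the trajectory of a periodic point $y$ near $z$ with rotation number near $\tau$. It therefore makes three turns in $\mathcal U_y$. So the forward and backward trajectories of all points near $z$ make three turns in $\mathcal U_y$.

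The leaf of $v_1$ is crossed by periodic trajectories with rotation number near $\tau'$. By Lemma 6(c), it lies in a component $Z$ of $\mathbb S\setminus\mathcal U_y$. Thus $v_0\leadsto v_1$ gives an admissible path of the first kind in Lemma 6(b).

Let $l<m$ be the last index for which the trajectory of $v_l$ meets $Z$. By (F3), the backward trajectories of all points near $v_l$ meet $Z$.

The trajectory of $v_{l+1}$ has a deep subpath. We know this if $v_{l+1}=z$. Otherwise the trajectory avoids $Z$, so it either meets the other component, or stays in $\mathcal U_y$ and makes infinitely many turns by recurrence. By (F3), $v_l\leadsto v_{l+1}$ gives an admissible path of the second kind. This contradicts Lemma 6(b). ∎

**Proof of part 2 of the Theorem.** Choose 17 distinct values of $\tau$ in $J'$. Around the corresponding points $z_\tau$, choose open discs $W_1,\dots,W_{17}$ small enough for Lemma 9 to apply to every pair. Each $W_i$ contains periodic points of $A$ with two different rotation numbers in $J'$.

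The sets $O^\pm(W_i)$ are connected and essential (compare the essential points of [KT]). To see this, let $C$ be the component of $O^+(W_i)$ containing $W_i$. Then $f^kC\subset C$ for some $k\ge1$. The set $C$ is essential, since otherwise all its periodic points would have the same rotation number. If $fC$ were disjoint from $C$, it would lie above or below $C$, and so would $f^kC$. Hence $fC\subset C$. The same argument applies to $O^-(W_i)$.

So, for each pair $\{i,j\}$, the forward orbit of one disc and the backward orbit of the other are disjoint, connected, essential open sets. The forward orbit generates a barrier, possibly after turning the annulus over, which has $W_i$ and $W_j$ on different sides.

Write $i\to j$ if $W_i\subset V$ and $W_j\subset V'$, and let $K_{ij},K'_{ij}$ be the sets of this barrier. Both contain periodic points of $A$. Moreover, $K_{ij}$ misses the orbit of $W_j$, and $K'_{ij}$ misses the orbit of $W_i$.

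For each $U\in\{P,Q\}$, fix a point $x_U\in\operatorname{int}U\cap f(\operatorname{int}U)$, non-transient if possible. By Lemma 4, some disc $U$ meets both $K_{ij}$ and $K'_{ij}$. Colour the edge $i\to j$ by this disc and by whether $x_U\in K_{ij}$. There are four colours.

Since $17>2^4$, there is an edge $j\to k$ whose two endpoints have the same set of incoming colours. So there is an edge $i\to j$ of the same colour as $j\to k$.

Put $K=K_{ij}$ and $K'=K'_{jk}$. Both miss the essential connected set $O^+(W_j)$. So they are disjoint, and $W_j$ lies in the annulus $B$ between them. Both meet the same disc $U$. If $x_U$ is not transient, then $x_U\in K\cup K'$: either $x_U\in K_{ij}$, or $x_U\notin K_{jk}$ and hence $x_U\in K'_{jk}$.

By Lemma 3, $\operatorname{Rot}(B)$ is a single point or is disjoint from $J$. But $W_j\subset B$ contains periodic points with two different rotation numbers in $J$. This contradiction proves part 2.

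It remains to locate the horseshoes in $A$. Shrink $P$ and $Q$ into their interiors, keeping the finitely many points that witness the hypotheses. A point that is transient for $f|_A$ is transient for $f$, as one sees by adding the two components of $\mathbb S\setminus A$ to the two neighbourhoods. So what we have proved applies to $f|_A$, with an interval containing $J$. ∎
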